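\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\GL}{\mathrm{GL}}\newcommand{\Ext}{\mathrm{Ext}}\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Gb}{\overline{G}}\newcommand{\Mb}{\overline{M}}
\newcommand{\Nb}{\overline{N}}\newcommand{\Pb}{\overline{P}}
\newcommand{\kk}{\mathfrak{k}}\newcommand{\BB}{\mathscr{B}}\newcommand{\HH}{\mathscr{H}}
\newcommand{\bb}{\mathbf{b}}\newcommand{\eps}{\varepsilon}\newcommand{\KK}{\mathsf{K}}

\title{Principal $\ell$-blocks of the inner forms of $\GL_n$ over a non-Archimedean local field}
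\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a central division algebra over a non-Archimedean local field $F$ of residue characteristic $p$, and let $\ell\neq p$ be a prime. We classify up to equivalence the principal blocks of smooth $\overline{\ZZ}_\ell$-representations of the groups $\GL_m(D)$, $m\geq3$. We prove that an inner form of $\GL_n(F)$ is determined by its categories of modular representations. We also prove that the functor attached to a maximal simple character of $\GL_n(F)$, with values in the representations of a finite general linear group, has an exact and fully faithful section.
\end{abstract}

\maketitle

\section*{Introduction}

\para{1} Let $F$ be a non-Archimedean local field whose residue field has $q$ elements and characteristic $p$. Let $D$ be a central division $F$-algebra of reduced degree $d$, and put $G=\GL_m(D)$. Each block of smooth complex representations of $G$ is a module category over a tensor product of affine Hecke algebras of type A \cite{SS1}. It is therefore equivalent to a block of a split group, and the Hasse invariant of $D$ does not enter its description.

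\para{2} In characteristic $\ell\neq p$, M\'inguez and S\'echerre constructed the types of $G$ in \cite{MS1}, and used them in \cite{MS2} to classify the irreducible representations. These types no longer give equivalences of categories. Two tools replace such equivalences in \cite{MS1}. The \emph{change of group} matches certain irreducible representations of $G$ with representations of a split group. The exact functors $\KK$ take representations of $G$ to representations of finite general linear groups.

The blocks of $G$ were then determined by S\'echerre and Stevens \cite{SS2}, and reduced to level zero by Chinello \cite{Ch2}. When $D=F$, Dat \cite{Dat} reduced them further to principal blocks, that is, blocks containing the trivial character. The principal blocks themselves are left open in the introduction of \cite{Ch2}. In this article we determine which of them are equivalent. This decides in particular when the change of group can be replaced, for these blocks, by an equivalence of categories.

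\para{3} The residue field of $D$ has $Q=q^d$ elements, and a uniformizer of $D$ acts on it by $x\mapsto x^t$, where $t$ is a power of $q$. Let $e\geq1$ be the order of $Q$ modulo $\ell$, and let $\ell^v$ be the exact power of $\ell$ dividing $Q^e-1$. Write $\BB_R(m,D)$ for the principal block of $G$ with coefficients in $R$. Let $D'$ be a second division algebra, over any local field of residue characteristic different from $\ell$, with invariants $Q'$ and $t'$.

\begin{thmA}\label{A}
Suppose that $m\geq3$ or that $Q=Q'$. The categories $\BB_{\overline{\ZZ}_\ell}(m,D)$ and $\BB_{\overline{\ZZ}_\ell}(m',D')$ are equivalent if and only if $m=m'$, $Q=Q'$ and
\[
m<e\qquad\text{or}\qquad t'^{\,e}\equiv t^{\pm e}\pmod{\ell^v}.
\]
\end{thmA}

For $m\geq e$, the principal block of $\GL_m(D)$ is thus equivalent to that of $\GL_m(F')$, with $F'/F$ unramified of degree $d$, exactly when $d$ is prime both to $\ell$ and to the order of $q$ modulo $\ell$ (Corollary \ref{explicit}). The equivalences of Theorem \ref{A} reduce modulo $\ell$. When $Q=Q'$ and $\ell$ divides neither degree, the same criterion is also necessary over $\overline{\mathbb F}_\ell$ (Theorem \ref{modl}).

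\para{4} The modular theory therefore detects the Hasse invariant. It even determines the group.

\begin{thmA}\label{B}
Let $G=\GL_m(D)$ and $G'=\GL_{m'}(D')$ be inner forms of the same group $\GL_n(F)$. Suppose that their categories of smooth $\overline{\mathbb F}_\ell$-representations are equivalent for every $\ell\neq p$. Then $m=m'$ and $D'$ is isomorphic to $D$ or to $D^{\rm op}$, so that $G\simeq G'$. It suffices to make the assumption for one prime $\ell$ modulo which $q$ has order $d$.
\end{thmA}

The closest earlier work is that of Drevon and S\'echerre \cite{DS}. They determined the irreducible representations having a non-split extension with a given supercuspidal one, and found that several supercuspidal supports can occur in one block of finite length representations. We use the same phenomenon. The additional work is to treat cuspidal representations which are not supercuspidal, to turn these extensions into an invariant of the abstract category, and to read this invariant modulo $\ell^v$. The last step takes place in cohomological degree $2e$.

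\para{5} Our third result concerns the functors $\KK$. In level zero, $\KK$ is the functor of invariants under the pro-$p$-radical $K^1$ of a maximal compact subgroup.

\begin{thmA}\label{C}
Let $R$ be a commutative ring in which $p$ is invertible. The inclusion of $R[\GL_n(\mathbb F_q)]$ in the Hecke algebra of $(\GL_n(F),K^1)$ has a retraction, which is a homomorphism of algebras and sends a central uniformizer to the average of the unipotent elements. If $R$ is an algebraically closed field, the functor $\KK$ attached to any maximal simple character of $\GL_n(F)$ has an exact and fully faithful section.
\end{thmA}

Every representation of $\GL_n(\mathbb F_q)$ is thus, functorially, the whole space of $K^1$-invariants of a representation of $\GL_n(F)$. For Iwahori--Hecke algebras, the retraction is Cherednik's evaluation map \cite{Che}.

\para{6} All three proofs use a presentation of the level zero Hecke algebra, given in Section \ref{S2}. A presentation was first obtained by Chinello \cite{Ch1}. Ours has different generators and only three families of relations, in which $D$ appears through a single automorphism of its residue field. The relations are a twisted form of those defining the affinization of a monoidal category \cite{MoSa}.

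In Section \ref{S3} we solve these relations inside the finite group algebra. This uses the braiding of Joyal and Street \cite{JS}, and a relation between unipotent elements and the full twist. For Borel subgroups, relations of this kind are due to Kawanaka and Trinh (see \cite{Tr}). In Section \ref{S4} we show that certain field automorphisms are inner on unipotent blocks, in the spirit of \cite{Alp,Dade}, and are so compatibly with parabolic induction. This gives the equivalences of Theorem \ref{A}. Section \ref{S5} proves Theorem \ref{B}, and Section \ref{S6} completes the proof of Theorem \ref{A}.

\para{7} We do not classify the non-principal blocks. Among principal blocks, we do not treat the case where $m\leq2$ and $Q\neq Q'$. Over $\overline{\mathbb F}_\ell$, our classification is complete only under the hypotheses given at the end of paragraph 3.

\section*{Notation and conventions}

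\para{1} The symbols $F,p,q,D,d,Q,t,e,v$ keep the meaning given above. We write $\mathscr O$ for the ring of integers of $D$, $\varpi$ for a uniformizer, $\kk$ for the residue field, and $\sigma:x\mapsto x^t$ for the automorphism of $\kk$ induced by $x\mapsto\varpi x\varpi^{-1}$. The integer $t$ is defined up to a power of $Q$, so $t^e$ is well defined modulo $\ell^v$. The Hasse invariant $h/d$ of $D$ is normalized by $t=q^h$. Passing to $D^{\rm op}$ inverts $\sigma$, and $\GL_m(D^{\rm op})\simeq\GL_m(D)$. Objects attached to $D'$ carry a prime.

\para{2} We put $\Lambda=\overline{\ZZ}_\ell$ and $k=\overline{\mathbb F}_\ell$. Parabolic induction and restriction for $p$-adic groups are normalized by a fixed square root of $q$ in $\Lambda$.

\para{3} The letter $R$ denotes a commutative ring in which $p$ is invertible. Representations are smooth, and equivalences of categories are linear over the ring of coefficients.

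\section{Preliminaries}

\para{1.1} Put $G_n=\GL_n(D)$ and $\Gb_n=\GL_n(\kk)$. A composition $\alpha$ of $n$, possibly with zero parts, defines a block upper triangular subgroup $\Pb_\alpha=\Mb_\alpha\Nb_\alpha$ of $\Gb_n$ and its opposite $\Pb{}^-_\alpha=\Mb_\alpha\Nb{}^-_\alpha$. Let $\eps_\alpha,\eps^-_\alpha\in R\Gb_n$ be the averages over $\Nb_\alpha$ and $\Nb{}^-_\alpha$. We identify $R\Mb_{a,b}$ with $R\Gb_a\otimes R\Gb_b$, and put
\[
w_{a,b}=\begin{pmatrix}0&1_b\\1_a&0\end{pmatrix},\qquad\text{so that}\quad w_{a,b}(x\otimes y)=(y\otimes x)w_{a,b}.
\]
Harish-Chandra induction is $V_1\times\dots\times V_r=R\Gb_n\eps_\alpha\otimes_{R\Mb_\alpha}(V_1\otimes\dots\otimes V_r)$. A matrix $w$ which permutes the blocks, changing $\alpha$ into $\alpha'$, defines the intertwining operator
\[
T_w:\ x\eps_\alpha\otimes f\longmapsto x\eps_\alpha w^{-1}\eps_{\alpha'}\otimes wf.
\]
These operators satisfy the braid relations. Over $\Ql$, they span all homomorphisms between products of irreducible cuspidal representations taken from a fixed set of representatives \cite{HL}.

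\para{1.2} Fix a non-trivial character $\psi:\mathbb F_p\to\Lambda^\times$. Let $\eta_n\in\Lambda\Gb_n$ be the idempotent of the character $u\mapsto\psi({\rm tr}_{\kk/\mathbb F_p}\sum u_{i,i+1})$ of the upper unitriangular group. For $\alpha=(n_1,\dots,n_r)$, put $\eta_\alpha=\eps_\alpha(\eta_{n_1}\otimes\dots\otimes\eta_{n_r})$. These idempotents are fixed by ${\rm Aut}(\kk)$.

Cuspidal irreducible $k$-representations are reductions of cuspidal $\Ql$-representations \cite{Ja}, hence are generic. So no irreducible $k$-representation is killed by all the $\eta_\alpha$. By Nakayama's lemma, we can write
\begin{equation}\label{unit}
1=\sum_i x_i\,\eta_{\alpha_i}\,x'_i,\qquad x_i,x'_i\in\Lambda\Gb_n.
\end{equation}

\para{1.3} A Sylow $\ell$-subgroup $S$ of $\Gb_e$ is cyclic of order $\ell^v$, and the centralizer of each of its non-trivial elements is a Coxeter torus. Distinct conjugates of $S$ thus meet trivially. The normalizer of $S$ acts on it through the cyclic group $C_e$ generated by $x\mapsto x^Q$. Up to an inner automorphism, $\sigma$ stabilizes $S$ and acts on it by $x\mapsto x^t$. As $H^*(\Gb_e,\Lambda)=H^*(S,\Lambda)^{C_e}$, we have
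\begin{equation}\label{fincoh}
H^j(\Gb_e,\Lambda)=0\quad(0<j<2e),\qquad H^{2e}(\Gb_e,\Lambda)\simeq\Lambda/\ell^v,
\end{equation}
and $\sigma^*$ acts on the last module by $t^e$.

\para{1.4} Let $K^1$ be the kernel of $\GL_m(\mathscr O)\to\Gb_m$. For an open pro-$p$-subgroup $U$ of $G_m$, let $[U]$ be its idempotent in the Hecke $R$-algebra of $G_m$. Let $\HH$ be the Hecke algebra of $(G_m,K^1)$. Its unit is $[K^1]$, and it contains $R\Gb_m$. The level zero representations form a direct factor of the category of all representations, and $\pi\mapsto\pi^{K^1}$ identifies this factor with the category of $\HH$-modules \cite{Ch1}.

Consider the irreducible $\Ql$-representations of $\Gb_n$ whose cuspidal support corresponds, in Green's parametrization \cite{Gr}, to characters of $\ell$-power order. The sum $\bb_n$ of their central idempotents lies in $\ZZ_\ell\Gb_n$ \cite{BM}. It is fixed by ${\rm Aut}(\kk)$, and $\bb_{a+b}\eps_{a,b}=(\bb_a\otimes\bb_b)\eps_{a,b}$. By Theorem \ref{pres} below, $\bb_m$ is central in $\HH$.

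For a $\Lambda$-algebra $R$, the \emph{principal block} $\BB_R(m,D)$ is the category of level zero representations corresponding to $\HH\bb_m$-modules. Over $k$, it is the block of the trivial character, and its irreducible objects are the irreducible subquotients of unramified principal series \cite{SS2}. Over $\Ql$, it is a finite product of Bernstein components. We call the one containing the trivial character the Iwahori component.

\para{1.5} Let $R$ be $k$ or $\Ql$. For $y\in(R^\times)^m$, let $I(y)=\chi_1\times\dots\times\chi_m$, where $\chi_i$ is the unramified character of $D^\times$ with $\chi_i(\varpi)=y_i$. Put $X_m=\mathbb G_{\rm m}^m/\mathfrak S_m$ and $\delta=y_1\cdots y_m$. The invertible functions on $X_m$ are the $c\delta^j$, with $c\in R^\times$ and $j\in\ZZ$.

By uniqueness of the supercuspidal support \cite{MS2}, an irreducible subquotient $\pi$ of $I(y)$ determines the image $y(\pi)$ of $y$ in $X_m(R)$. We call it the \emph{parameter} of $\pi$, and write $\delta(\pi)$ for the value of $\delta$ there. We use the following facts from \cite{MS1,MS2} and, through the Iwahori--Hecke algebra, from \cite{Ze}.
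\begin{enumerate}
\item[(a)] Parabolic induction is commutative in the Grothendieck group. If no coordinate of $y(\pi)$ lies in the $Q^{\ZZ}$-orbit of a coordinate of $y(\pi')$, then $\pi\times\pi'$ is irreducible.
\item[(b)] Let $R=\Ql$, and say that two coordinates are linked if their ratio is $Q^{\pm1}$. There is a single irreducible representation of parameter $y$ if and only if there is no link. If the coordinates are distinct, these representations correspond to the orientations of the graph of links. The minimal Jacquet module of each is the sum of the orderings of $y$ compatible with its orientation.
\item[(c)] The block $\BB_k(n,D)$ contains cuspidal irreducible representations if and only if $n=1$ or $n=e\ell^i$ with $i\geq0$. They are unramified twists of each other, and their parameters are the $(z,Qz,\dots,Q^{n-1}z)$. Their space of $K^1$-invariants is the unique cuspidal simple $k\Gb_n\bb_n$-module $\bar\rho_n$ (see \cite[\S5.2]{MS1}).
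\end{enumerate}

\para{1.6} We also use these results of \cite[\S1]{DHKM}. Second adjointness holds over any $R$. Over $k$, Hecke algebras are finite over their centres, which are finitely generated algebras, and parabolic induction preserves finite generation. An irreducible $\Ql$-representation is integral if and only if its cuspidal support is.

\section{The level zero Hecke algebra}\label{S2}

In this section we give a presentation of $\HH$ over $R\Gb_m$. The ring $R$ is arbitrary.

\subsection{Generators and relations}
For $a+b=m$, put $\Pi_a=w_{a,b}\,{\rm diag}(\varpi1_a,1_b)$. Then $\Pi_a=\Pi_1^a$ and $\Pi_m=\varpi1_m$. Let $U_\alpha$ be the preimage of $\Nb_\alpha$ in $\GL_m(\mathscr O)$. The element $\Pi_a$ conjugates $U_{a,b}$ into $U_{b,a}$, and we set
\[
\xi_a=[K^1]\Pi_a[K^1]=\Pi_a[U_{a,b}]=[U_{b,a}]\Pi_a\in\HH .
\]

\begin{thm}\label{pres}
The algebra $\HH$ is generated by $R\Gb_m$ and $\xi_0,\dots,\xi_m,\xi_m^{-1}$, subject only to the relations
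\begin{align}
&\xi_a=\eps_{b,a}\,\xi_a\,\eps_{a,b},\qquad \xi_a(x\otimes y)=(y\otimes\sigma x)\xi_a&&(a+b=m),\label{R1}\\
&\xi_b\,\xi_a=\xi_{a+b}\,\eps_{a,b,c}&&(a+b+c=m),\label{R2}\\
&\xi_0=1,\qquad \xi_m\xi_m^{-1}=\xi_m^{-1}\xi_m=1,\label{R3}
\end{align}
where $x\in\Gb_a$ and $y\in\Gb_b$.
\end{thm}

\subsection{Proof of the theorem}
The relations \eqref{R1} and \eqref{R3} are clear in $\HH$. For \eqref{R2}, we have $\xi_b\xi_a=\Pi_b[U_{b,c,a}]\Pi_a=\Pi_{a+b}[U_{a,b,c}]$.

Let $A$ be the algebra defined by the relations, and write $A_0=R\Gb_m$. In $A$, put $\tau_a=w_{a,b}^{-1}\xi_a$. Then $\tau_a=\eps^-_{a,b}\tau_a\eps_{a,b}$ and $\tau_a(x\otimes y)=(\sigma x\otimes y)\tau_a$. For a sequence $\lambda=(a_1\geq\dots\geq a_r)$ in $\{0,\dots,m\}$, put
\[
\tau_\lambda=\tau_{a_r}\cdots\tau_{a_1},\qquad \varpi_\lambda=\prod_i{\rm diag}(\varpi1_{a_i},1_{m-a_i}),
\]
and let $\alpha=(a_r,a_{r-1}-a_r,\dots,m-a_1)$. Conjugation by $\varpi_\lambda$ induces an automorphism $\sigma_\lambda$ of $\Mb_\alpha$, and
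\begin{equation}\label{taul}
\tau_\lambda=\eps^-_\alpha\tau_\lambda\eps_\alpha,\qquad \tau_\lambda x=\sigma_\lambda(x)\tau_\lambda\quad(x\in\Mb_\alpha).
\end{equation}
The second formula is immediate, and the first follows by induction on $r$. Indeed, let $b\leq a_r$. The idempotent $\eps_{b,a_r-b}\otimes1$ commutes with $\tau_\lambda$ and is absorbed on the right of $\tau_b$. The idempotent $1_b\otimes\eps^-_{a_r-b,\,a_{r-1}-a_r,\dots}$ commutes with $\tau_b$ and is absorbed on the left of $\tau_\lambda$.

\begin{lem}\label{straight}
Every product $A_0\tau_{a_r}A_0\cdots A_0\tau_{a_1}A_0$ is contained in the sum of the $A_0\tau_\lambda A_0$, for $\lambda$ non-increasing.
\end{lem}

\begin{proof}
Order lexicographically the finitely many sequences $(a_1,\dots,a_r)$ of given length and sum. We show that, modulo the products attached to larger sequences, the product is $A_0\tau_\lambda A_0$ if the sequence is a non-increasing one $\lambda$, and is zero otherwise. The lemma then follows by descending induction.

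By induction on $r$, it suffices to consider $\tau_b\,g\,\tau_\lambda$, with $g\in\Gb_m$ and $\lambda$ non-increasing with last term $a$. By \eqref{taul} and the Bruhat decomposition for $\Pb_{b,m-b}$ and $\Pb{}^-_\alpha$, we may assume that $g$ is a permutation. Let $i$ be the number of elements of $g^{-1}\{1,\dots,b\}$ greater than $a$.

If $i=0$, then $b\leq a$ and $g\in\Mb_{b,m-b}\Mb_\alpha$, so $\tau_bg\tau_\lambda\in A_0\tau_b\tau_\lambda A_0$.

Suppose that $i>0$. We have $\tau_bg\tau_a\in A_0\,\xi_bw\xi_a$, where $w=gw_{a,m-a}^{-1}$, and $w^{-1}\{1,\dots,b\}$ has $i$ elements in $\{1,\dots,m-a\}$. By \eqref{R1}, we may multiply $w$ on the left by $\Mb_{b,m-b}$ and on the right by $\Mb_{m-a,a}$. So we may assume that $w=1_i\otimes w'$. Then $w^{-1}$ sends $\{i+1,\dots,b\}$ into $\{m-a+1,\dots,m\}$. Hence $w^{-1}(\eps_{i,b-i}\otimes1)w$ is the average over a subgroup of $\Nb_{m-a,a}$, and is absorbed by $\xi_a$. This gives
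\[
\xi_bw\xi_a=\xi_b\,\eps_{i,b-i,m-b}\,w\,\xi_a=\xi_{b-i}\,\xi_i\,(1_i\otimes w')\,\xi_a=\xi_{b-i}\,(w'\otimes1_i)\,\xi_{a+i}\,\eps_{a,i,m-a-i}.
\]
The pair $(a,b)$ has been replaced by $(a+i,b-i)$, which gives a larger sequence.
\end{proof}

The element $\xi_m$ normalizes $A_0$. It commutes with $\xi_a$, because $\xi_m\xi_a=\xi_a\xi_{m-a}\xi_a=\xi_a\xi_m$. Thus $A$ is spanned by the elements $\xi_m^j\,g\,\tau_\lambda\,g'$, where $j\in\ZZ$, $g,g'\in\Gb_m$, and $\lambda$ has its terms in $\{1,\dots,m-1\}$. By the Iwahori decomposition of $K^1$, the image of this element in $\HH$ is
\[
[K^1]\,\varpi^jg\,\varpi_\lambda\,g'\,[K^1].
\]
By the Cartan decomposition, every $K^1$-double coset occurs here, and it determines $j$ and $\lambda$. Two pairs $(g,g')$ give the same double coset exactly when they are related by
\[
(g,g')\sim(g\,n^-\sigma_\lambda(x),\ x^{-1}n\,g'),\qquad n^-\in\Nb{}^-_\alpha,\ x\in\Mb_\alpha,\ n\in\Nb_\alpha.
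\]
By \eqref{taul}, they then give the same element of $A$. A spanning set of $A$ is therefore mapped bijectively onto a basis of $\HH$. This proves Theorem \ref{pres}.\qed

\section{A section of the functor $\KK$}\label{S3}

In this section $D=F$, so that $\sigma=1$ and $Q=q$. We solve the relations of Theorem \ref{pres} in $R\Gb_m$, and deduce Theorem \ref{C}.

\subsection{The average of the unipotent elements}
Let $\theta_n\in\ZZ[1/p]\Gb_n$ be the average of the $q^{n(n-1)}$ unipotent elements of $\Gb_n$. It is central.

\begin{lem}\label{twist}
The element $\theta_n$ is invertible in $\ZZ[1/p]\Gb_n$, and
\[
\theta_{a+b}\,\eps_{a,b}=\eps_{a,b}\,\eps^-_{a,b}\,\eps_{a,b}\,(\theta_a\otimes\theta_b).
\]
\end{lem}

\begin{proof}
Let $\chi$ be an irreducible constituent of $\rho_1\times\dots\times\rho_r$, where $\rho_i$ is a cuspidal irreducible $\Ql$-representation of $\Gb_{n_i}$. It is labelled by one partition $\lambda_\rho$ for each $\rho$ among the $\rho_i$, the trivial character corresponding to a single row. Let $c(\lambda)$ be the sum of the contents of a partition $\lambda$, and put $c(\chi)=\sum_\rho n_\rho\,c(\lambda_\rho)$.

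Let $\chi^*$ be the Alvis--Curtis dual of $\chi$. The dual of the regular character is $|\Gb_n|_{p'}$ times the characteristic function of the unipotent elements \cite{DM}. Hence $\sum_u\chi(u)=q^{n(n-1)/2}\chi^*(1)$, the sum being over unipotent $u$. Moreover, $(-1)^{n-r}\chi^*$ is labelled by the transposed partitions, so Green's degree formula \cite{Gr} gives $\chi^*(1)/\chi(1)=(-1)^{n-r}q^{c(\chi)}$. Thus $\theta_n$ acts on $\chi$ by
\begin{equation}\label{thetaval}
(-1)^{n-r}q^{c(\chi)-n(n-1)/2}.
\end{equation}
The determinant of multiplication by $\theta_n$ is then a unit of $\ZZ[1/p]$, which proves the first assertion.

We now compute the full twist of the braid group acting through the $T_w$. By \cite{HL}, the operator $T$ exchanging two non-isomorphic factors $\rho_i,\rho_j$ satisfies $T^2=q^{-n_in_j}$. On a power of a single $\rho$, the operators $q^{n_\rho^2/2}T$ are, up to a common sign, the standard generators of a Hecke algebra of type A with eigenvalues $q^{n_\rho/2}$ and $-q^{-n_\rho/2}$. The full twist of this algebra acts on the module labelled by $\lambda$ as $q^{n_\rho c(\lambda)}$. The full twist on $\rho_1\times\dots\times\rho_r$ therefore acts on $\chi$ by $q^{c(\chi)-\sum_{i<j}n_in_j}$.

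Comparing with \eqref{thetaval}, we see that $\theta_n$ acts on $\rho_1\times\dots\times\rho_r$ as the full twist composed with $\theta_{n_1}\times\dots\times\theta_{n_r}$. Divide the strands into two packets. The full twist is the product of the full twists of the packets and of their double crossing. So, if $V$ and $W$ are products of cuspidal representations, $\theta_{a+b}$ acts on $V\times W$ as
\[
T_{w_{b,a}}T_{w_{a,b}}\circ(\theta_a\times\theta_b):\ x\eps_{a,b}\otimes f\longmapsto x\,\eps_{a,b}\eps^-_{a,b}\eps_{a,b}\otimes(\theta_a\otimes\theta_b)f.
\]
Both sides are natural in $V$ and $W$, so this holds for all representations. The regular representations give the formula.
\end{proof}

\subsection{The retraction}
Put $\beta_{a,b}=\eps_{b,a}w_{a,b}\eps_{a,b}$.

\begin{thm}\label{ev}
There is a homomorphism of algebras $\HH\to R\Gb_m$ which is the identity on $R\Gb_m$ and sends $\xi_a$ to $\beta_{a,m-a}(\theta_a\otimes1)$.
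\end{thm}

\begin{proof}
The relations \eqref{R1} hold because $\theta_a$ is central, and \eqref{R3} holds by Lemma \ref{twist}. By the same lemma, \eqref{R2} follows from
\begin{equation}\label{hex}
\beta_{b,c+a}\,\beta_{a,b+c}=\beta_{a+b,c}\,(\eps_{a,b}\eps^-_{a,b}\eps_{a,b}\otimes1_c).
\end{equation}
Number the blocks of $\Mb_{a,b,c}$ by $1,2,3$. Each ordering $C$ of the blocks defines a unipotent radical $\Nb_C$, with average $\eps_C$. Multiplied on the left by $w_{a+b,c}^{-1}$, the two sides of \eqref{hex} become
\[
\eps_{312}\,\eps_{231}\,\eps_{123}\qquad\text{and}\qquad\eps_{312}\,\eps_{123}\,\eps_{213}\,\eps_{123}.
\]
We have $\eps_C\eps_{C'}\eps_{C''}=\eps_C\eps_{C''}$ whenever $\Nb_{C'}=(\Nb_{C'}\cap\Nb_C)(\Nb_{C'}\cap\Nb_{C''})$. This applies to $(231,213,123)$. It also applies to $(312,C',213)$ for every $C'$, since $312$ and $213$ are opposite. Both expressions are thus equal to $\eps_{312}\eps_{213}\eps_{123}$.
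\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The first assertion is Theorem \ref{ev}, as $\xi_m\mapsto\theta_m$. The retraction is surjective, so restriction of scalars along it is exact and fully faithful. It is a section of $\KK$ in level zero.

Now let $R$ be an algebraically closed field, and let $\KK$ be attached to a $\beta$-extension of a maximal simple character of $\GL_n(F)$ as in \cite[\S5.1]{MS1}. Put $E=F(\beta)$. By \cite{Ch2}, a direct factor of the category of representations of $\GL_n(F)$ is equivalent to the level zero category of $\GL_{n/[E:F]}(E)$, and the equivalence transforms $\KK$ into the functor of $K^1$-invariants. The level zero case for $E$ gives the result.
\end{proof}

\begin{cor}
Let $\mathsf{E}$ be the section in level zero. It preserves irreducibility and commutes with change of coefficients. The decomposition matrix of $\GL_n(\mathbb F_q)$ is thus a submatrix of that of $\GL_n(F)$. For all $V,W$ and $i$, the module $\Ext^i(V,W)$ is a direct summand of $\Ext^i(\mathsf{E}V,\mathsf{E}W)$.
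\end{cor}

\begin{proof}
The first assertions hold for restriction of scalars along any surjection defined over $\ZZ[1/p]$. For the last one, the exact functors $\mathsf E$ and $\KK$ induce maps on $\Ext^i$ whose composite is the identity.
\end{proof}

\section{Change of division algebra}\label{S4}

We return to a general $D$, and construct the equivalences of Theorem \ref{A}.

Let $\Gamma$ be the closure of $Q^\ZZ$ in $\ZZ_\ell^\times$. For $s\in p^\ZZ$, we have
\begin{equation}\label{Gamma}
s\in\Gamma\quad\Longleftrightarrow\quad s^e\equiv1\pmod{\ell^v}.
\end{equation}
This is clear if $\ell$ is odd or if $Q\equiv1\pmod4$. In the remaining case, $\ell=2$ and $Q$ is an odd power of $p$, and both conditions always hold.

\subsection{Field automorphisms of unipotent blocks}

\begin{prop}\label{inner}
Let $\gamma:x\mapsto x^s$ be an automorphism of $\kk$. Suppose that $s\in\Gamma$ or that $m<e$. There are units $g_n$ of $\Lambda\Gb_n\bb_n$, for $n\leq m$, such that $g_0=1$ and
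\[
g_nx=\gamma(x)g_n\quad(x\in\Gb_n),\qquad g_{a+b}\,\eps_{a,b}=(g_a\otimes g_b)\,\eps_{a,b}.
\]
\end{prop}

\begin{proof}
We construct $g_n$ over $\Ql$, and then prove that it is integral.

Let $\rho$ be a cuspidal simple $\Ql\Gb_n\bb_n$-module with $n\leq m$. It corresponds to the $Q^\ZZ$-orbit of a character of $\ell$-power order. If $s\in\Gamma$, this orbit is stable under $s$-th powers. If $m<e$, then $n=1$ and $\rho$ is trivial. In both cases $\rho$ is $\gamma$-stable. There is thus a unique operator $g_\rho$ on $\rho$ which satisfies $g_\rho x=\gamma(x)g_\rho$ and is the identity on the line $\eta_n\rho$.

On a product $\rho_1\times\dots\times\rho_r$ of such representations, consider the invertible operator
\[
x\eps_\alpha\otimes f\longmapsto\gamma(x)\eps_\alpha\otimes(g_{\rho_1}\otimes\dots\otimes g_{\rho_r})f.
\]
Since $\gamma$ fixes permutation matrices and the $\eps_\alpha$, these operators commute with the $T_w$, hence with all homomorphisms between such products. By the double centralizer theorem, they come from a unit $g_n$ of $\Ql\Gb_n\bb_n$. It satisfies $g_nx=\gamma(x)g_n$.

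By construction, $g_{a+b}$ acts on $V\times W$ by $x\eps_{a,b}\otimes f\mapsto\gamma(x)\eps_{a,b}\otimes(g_a\otimes g_b)f$ when $V,W$ are such products. By naturality, this also holds for $V=\Ql\Gb_a\bb_a$ and $W=\Ql\Gb_b\bb_b$, which gives the second formula.

The space $\eta_n(\rho_1\times\dots\times\rho_r)$ is a line. It is spanned by $\eta_nw\eps_\alpha\otimes f$, where $w$ reverses the order of the blocks and $f$ spans the tensor product of the lines $\eta_{n_i}\rho_i$. This vector is fixed by $g_n$. Hence $g_n\eta_n=\eta_n\bb_n$, and the second formula gives $g_n\eta_\alpha=\eta_\alpha\bb_n$ for all $\alpha$. Now \eqref{unit} yields
\[
g_n^{\pm1}=\sum_i\gamma^{\pm1}(x_i)\,\eta_{\alpha_i}\,x'_i\,\bb_n\in\Lambda\Gb_n\bb_n.\qedhere
\]
\end{proof}

\subsection{The equivalences}

\begin{thm}\label{suff}
Suppose that $Q=Q'$, and that $m<e$ or $t'^{\,e}\equiv t^{\pm e}\pmod{\ell^v}$. Then $\BB_R(m,D)$ and $\BB_R(m,D')$ are equivalent for every $\Lambda$-algebra $R$.
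\end{thm}

\begin{proof}
Replacing $D'$ by its opposite if necessary, we may assume that the sign is $+$. Identify the two residue fields and write $\sigma'=\sigma\gamma$. By \eqref{Gamma}, Proposition \ref{inner} applies to $\gamma$. In $\HH\bb_m$, put
\[
\tilde\xi_a=\xi_a\,(g_a\otimes1)\,\bb_m.
\]
These elements satisfy \eqref{R1} for $\sigma'$, and $\tilde\xi_m$ is invertible. They also satisfy \eqref{R2}, since
\[
\tilde\xi_b\tilde\xi_a=\xi_b\xi_a(g_a\otimes g_b\otimes1)\bb_m=\xi_{a+b}\,\eps_{a,b,c}(g_a\otimes g_b\otimes1)\bb_m=\tilde\xi_{a+b}\,\eps_{a,b,c}.
\]
Theorem \ref{pres} gives a homomorphism $\HH'\bb_m\to\HH\bb_m$ which is the identity on $R\Gb_m\bb_m$. The same construction with the $g_n^{-1}$ gives its inverse.
\end{proof}

\section{Extensions modulo $\ell$}\label{S5}

In this section we prove Theorem \ref{B}. Paragraph \ref{reg} reduces the extensions between representations in general position to a Levi subgroup. In paragraph \ref{cent} we show that the category $\BB_k(m,D)$ determines the function $\delta$, up to a scalar and inversion. In paragraph \ref{links} we recover $t^e$ from the way $\delta$ changes along extensions.

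\subsection{Regular parameters}\label{reg}
Suppose that $m\geq e$. Put $M=G_e\times G_1^{m-e}$, and write $\boldsymbol i$ for parabolic induction from $M$ to $G_m$. Let $R$ be $\Lambda$ or $k$. We consider representations
\[
\tau=\tau_0\otimes\chi_{e+1}\otimes\dots\otimes\chi_m
\]
of $M$, where the $\chi_j$ are unramified characters. The factor $\tau_0$ is an unramified character or, if $R=k$, a cuspidal irreducible object of $\BB_k(e,D)$. The parameter of $\tau$ has the form
\begin{equation}\label{shape}
(z,Qz,\dots,Q^{e-1}z,\,y_{e+1},\dots,y_m).
\end{equation}

Fix a positive multiple $N$ of $d(\ell-1)\,m!$. When two division algebras are compared, we take the same $N$ for both. The \emph{label} of $\tau$ is the image of $(z^N,y_{e+1}^N,\dots,y_m^N)$ in $k^{m-e+1}$. We call $\tau$ and its parameter \emph{regular} if the entries of the label are distinct.

The points of the form \eqref{shape} make up an irreducible closed subset $Y$ of $X_m(k)$, of dimension $m-e+1$, in which the regular points are open and dense. If $\tau$ is regular, then $\boldsymbol i(\tau)\otimes k$ is irreducible by 1.5(a). Permuting the factors $G_1$ of $M$ then does not change the isomorphism class of $\boldsymbol i(\tau)$.

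\begin{lem}\label{levi}
Let $\tau,\tau'$ be regular. If they have the same label, then
\[
\Ext^*_{G_m}(\boldsymbol i\tau,\boldsymbol i\tau')\simeq\Ext^*_M(\tau,\tau').
\]
If no permutation of the factors $G_1$ makes the labels equal, the left side is zero.
\end{lem}

\begin{proof}
We use Frobenius reciprocity and the geometric lemma. The Jacquet module of $\boldsymbol i\tau$ has a filtration whose pieces are induced from Levi subgroups $L\subseteq M$, the inducing representations $\omega$ being permuted Jacquet modules of $\tau$. By second adjointness, such a piece contributes $\Ext^*_L(\omega,\omega')$, where $\omega'$ is a Jacquet module of $\tau'$.

Let $G_c$ be a factor of $L$, and let $\varpi_F$ be a uniformizer of $F$. The central element $\varpi_F^{N/dc}$ of $G_c$ acts on $\omega$ by a scalar. Its image in $k$ is the entry of the label of $\tau$ for the factor of $M$ from which $G_c$ comes. The same holds for $\omega'$. The contribution vanishes unless these entries agree for every factor of $L$.

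If $L\neq M$, then $G_e$ is cut into at least two factors. Their entries are distinct for $\omega$ and equal for $\omega'$, so the contribution is zero. The pieces with $L=M$ are the permutations of $\tau$, and at most one of them has the label of $\tau'$.
\end{proof}

\subsection{The function $\delta$}\label{cent}
Let $\BB$ be any block of $k$-representations of $G_m$. By \cite{SS2}, it corresponds to an inertial class of supercuspidal supports, and has a finitely generated progenerator $P$. These supports form a variety $X\simeq\prod_jX_{n_j}$, with one factor for each inertial class of supercuspidal representations occurring, $n_j$ being its multiplicity.

Put $A={\rm End}(P)^{\rm op}$, and let $Z(\BB)$ be the centre of the quotient of $A$ by its Jacobson radical. The algebra $Z(\BB)$, with its action on irreducible objects, depends only on the category $\BB$.

\begin{lem}\label{centre}
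The algebra $Z(\BB)$ is a subalgebra of $k[X]$, acting on each irreducible object by evaluation at its supercuspidal support. The morphism $X\to{\rm Spec}\,Z(\BB)$ is finite and generically injective. If $\BB=\BB_k(m,D)$, then $Z(\BB)^\times=k^\times\delta^\ZZ$.
\end{lem}

\begin{proof}
Choose a supercuspidal pair defining $\BB$, and let $T$ be the torus of unramified characters of its Levi subgroup. Let $I$ be the representation induced from the universal unramified twist of the pair. The module $\Hom(P,I)$ is projective of finite rank over $k[T]$, and finitely generated over $A$ by 1.6. Its fibres are simple on a dense open subset of $T$, and every simple module is a subquotient of a fibre. Its annihilator is therefore the radical of $A$. This ideal is prime, because any larger ideal acts non-trivially on the fibres over a dense open subset.

An element of $Z(\BB)$ acts by a scalar on the simple fibres, hence on $\Hom(P,I)$ by an element of $k[T]$. This function factors through $X$. Since $A$ is finite over its centre, $\Hom(P,I)$ is finite over $Z(\BB)$, and so is $k[T]$. Finally, a prime algebra which is finite over its centre is an Azumaya algebra over a dense open subset of the spectrum of the centre. There is only one simple module over each point of this subset, which gives generic injectivity.

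For the principal block, take $A=\HH\bb_m$. Then $I^{K^1}=k[T]\otimes V$, where $V$ is the space of functions on the flag variety of $\Gb_m$. The element $\xi_m$ acts as $\delta\otimes\sigma_V$, where $\sigma_V$ is the operator of finite order induced by $\sigma$. By the Bruhat decomposition, $\eta_\alpha V$ is spanned by the images under $\eta_\alpha$ of the characteristic functions of coordinate flags. So $\sigma_V$ is trivial on $\eta_\alpha V$. By \eqref{unit}, $\sigma_V$ is then the action of $\sum\sigma(x_i)\eta_{\alpha_i}x'_i$. Hence $\delta$ and $\delta^{-1}$ lie in the image of $A$. As $k[X_m]^\times=k^\times\delta^\ZZ$, this proves the last assertion.
\end{proof}

\subsection{Extensions which change $\delta$}\label{links}

\begin{lem}\label{finext}
The space $\Ext^1_{\Gb_e}(\bar\rho_e,\bar\rho_e)$ has dimension $1$ if $\ell^v\geq2e$, and is zero otherwise. The automorphism $\sigma^*$ acts on it by $t^e$.
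\end{lem}

\begin{proof}
We use 1.3. The dimension of $\bar\rho_e$ is $\prod_{0<i<e}(Q^i-1)$, which is congruent to $\pm e$ modulo $\ell^v$. So $\bar\rho_e$ is not projective. It lies in the principal block of $\Gb_e$, this being the only block of positive defect in $\bb_e$.

As $S$ is a trivial intersection subgroup, the restriction of $\bar\rho_e$ to the normalizer of $S$ is the sum of a projective module and of its Green correspondent $V$, and restriction is an isomorphism on $\Ext^1$ (see \cite{AlpB}). The module $V$ lies in the principal block of the normalizer, which is $k[S\rtimes C_e]$. It is thus uniserial, of dimension $e$ or $\ell^v-e$. Applying the Heller operator if necessary, we may assume that its dimension is $e$.

Write $kS=k[x]/(x^{\ell^v})$, where $x$ is an eigenvector for $C_e$. The kernel of a projective cover of $V$ has length $\ell^v-e$ and the same head as $V$, and this head occurs once in $V$. So $\Ext^1(V,V)$ is zero if $\ell^v<2e$. Otherwise it is spanned by the uniserial module of length $2e$. The class of an extension is measured by the map $x^e$ from the head of the quotient to the head of the submodule. Since $\sigma(x)\equiv tx$ modulo $x^2$, the automorphism $\sigma^*$ multiplies this class by $t^e$.
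\end{proof}

For $u\in k^\times$, let $Y_u\subseteq X_m(k)$ be the set of parameters of the irreducible objects $\pi$ of $\BB_k(m,D)$ for which there is an irreducible $\pi'$ with
\begin{equation}\label{link}
\Ext^1(\pi,\pi')\neq0,\qquad\delta(\pi')=u\,\delta(\pi).
\end{equation}

\begin{prop}\label{Yu}
Suppose that $m\geq e$ and $u\neq1$. The closure of $Y_u$ has dimension $m-e+1$ if and only if $u=t^e$.
\end{prop}

\begin{proof}
We first show, by induction on $m\geq1$, that if \eqref{link} holds for $(\pi,\pi')$, then it holds for a pair $(\tau,\tau')$ of cuspidal representations of some $G_n$ with $y(\tau)$ contained in $y(\pi)$.

Suppose that $\pi'$ is not cuspidal, and embed it in a product $\pi_1'\times\pi_2'$ of irreducible representations. On every irreducible subquotient of this product, $\delta$ takes the value $\delta(\pi')\neq\delta(\pi)$. So $\Ext^1(\pi,\pi')$ embeds in $\Ext^1(\pi,\pi'_1\times\pi'_2)$. By Frobenius reciprocity, an irreducible subquotient $\pi_1\otimes\pi_2$ of the Jacquet module of $\pi$ has a non-split extension by $\pi'_1\otimes\pi'_2$. By the K\"unneth formula, $\pi_i\simeq\pi'_i$ for one index, and $(\pi_j,\pi'_j)$ satisfies \eqref{link} for the other. The induction hypothesis applies to this pair.

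Suppose that $\pi'$ is cuspidal. If $\pi$ were a quotient of a product $\pi_1\times\pi_2$, then $\Ext^1(\pi,\pi')$ would embed in the same way in $\Ext^1(\pi_1\times\pi_2,\pi')$, which is zero by second adjointness. So $\pi$ is cuspidal too, and the induction is complete.

Now let $(\tau,\tau')$ be a pair of cuspidal irreducible objects of $\BB_k(n,D)$ with $\delta(\tau')=u\delta(\tau)$. The $K^1$-invariants of an extension between them are killed by the $\eps_{a,b}$ with $a,b>0$. By Theorem \ref{pres}, the quotient of $\HH$ by these idempotents is the group algebra of $\Gb_n\rtimes_\sigma\ZZ$. Both representations restrict to $\bar\rho_n$, and the two actions of $\xi_n$ differ by $u$. As $u\neq1$, the inflation-restriction sequence identifies $\Ext^1(\tau,\tau')$ with the $u$-eigenspace of $\sigma^*$ on $\Ext^1_{\Gb_n}(\bar\rho_n,\bar\rho_n)$.

This eigenspace is zero if $n<e$. By Lemma \ref{finext}, it is also zero if $n=e$ and $u\neq t^e$. So, if $u\neq t^e$, every point of $Y_u$ contains some $(z,Qz,\dots,Q^{n-1}z)$ with $n>e$, and $Y_u$ has dimension at most $m-e$.

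If $u=t^e$, the same argument gives $Y_u\subseteq Y$. Since $u\neq1$, the integer $e$ is a proper divisor of $\ell-1$, so $\ell^v\geq2e$ and the eigenspace is non-zero for $n=e$. By Lemma \ref{levi}, $Y_u$ then contains every regular point of $Y$.
\end{proof}

\begin{thm}\label{modl}
Suppose that $Q=Q'$ and $m\geq e$. If $\BB_k(m,D)$ and $\BB_k(m,D')$ are equivalent, then $t'^{\,e}\equiv t^{\pm e}\pmod\ell$. The converse holds if $\ell$ does not divide $dd'$.
\end{thm}

\begin{proof}
By Lemma \ref{centre}, an equivalence transforms $\delta$ into $c\delta^{\pm1}$ for some $c\in k^\times$. So $Y_u$ and $Y'_{u^{\pm1}}$ have the same image in ${\rm Spec}\,Z(\BB)$, hence the same dimension. Proposition \ref{Yu} gives the congruence if $t^e$ or $t'^{\,e}$ is different from $1$ in $k$. Otherwise there is nothing to prove.

The order of $t^e$ modulo $\ell^v$ divides $d$. If $\ell\nmid dd'$, the congruence modulo $\ell$ thus implies the congruence modulo $\ell^v$, and Theorem \ref{suff} applies.
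\end{proof}

\subsection{Proof of Theorem \ref{B}}
Fix an equivalence for some $\ell$. It sends $\BB_k(m,D)$ to a block $\BB'$ of $G'$, with variety $X'$. By Lemma \ref{centre}, $X'$ has dimension $m$. Hence $m\leq m'$, and by symmetry $m=m'$ and $d=d'$.

If there is no prime modulo which $q$ has order $d$, then $d\in\{1,2,6\}$ by Zsigmondy's theorem. In these cases the only Hasse invariants are $\pm1/d$, and we are done. We may thus assume that $q$ has order $d>1$ modulo $\ell$. Then $e=1$, the element $t$ has order $d$ in $k^\times$, and $\ell\nmid d$.

By Lemma \ref{centre}, $k[X_m]$ and $k[X']$ are purely inseparable over the normalization of $Z(\BB')$. Their groups of units modulo $k^\times$ have therefore the same rank, which is $1$. So $\BB'$ is defined by $m$ copies of one irreducible representation of $D'^\times$. By \cite{Ch2}, it is equivalent to a level zero block $\BB''$ of $\GL_m(D'')$, where $D''$ is the centralizer in $D'$ of a field extension $E/F$. The degree of $D''$ is $d''=d/[E:F]$. By the same argument, $\BB''$ is defined by $m$ copies of an irreducible level zero representation $\rho$ of $D''^\times$.

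The representation $\rho$ is induced from a character of a subgroup containing the units and the centre. So $\dim\rho$ divides $d''$, and is the number of unramified characters stabilizing $\rho$. The element $\delta$ becomes an invertible function on the variety of $\BB''$. It therefore has the form
\[
(\rho\chi_1,\dots,\rho\chi_m)\longmapsto c\,\big(\chi_1\cdots\chi_m(\varpi'')\big)^j,
\]
where $j$ is a multiple of $\dim\rho$.

Two irreducible representations with a non-split extension have the same central character. Their values of $\chi_1\cdots\chi_m(\varpi'')$ thus differ by a $d''$-th root of unity. By Proposition \ref{Yu}, the element $t$, of order $d$, is then the $j$-th power of a $d''$-th root of unity. This forces $d''=d$ and $\gcd(j,d)=1$. Hence $D''=D'$ and $\rho$ is a character.

Twisting by a character of $G'$, we conclude that $\BB_k(m,D)$ is equivalent to $\BB_k(m,D')$. Theorem \ref{modl} gives $q^{h'}\equiv q^{\pm h}\pmod\ell$, that is, $h'\equiv\pm h\pmod d$.\qed

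\section{Classification of the principal blocks}\label{S6}

In this section we prove that the conditions of Theorem \ref{A} are necessary. Fix an equivalence $\Phi:\BB_\Lambda(m,D)\to\BB_\Lambda(m',D')$.

Call \emph{lattice} an object whose $K^1$-invariants are free of finite rank over $\Lambda$. A lattice is admissible, because the level zero part of $\Lambda[G_m/U]$ is finitely generated and projective for every open pro-$p$-subgroup $U$. By Morita theory, $\Phi$ preserves lattices and commutes with extension of scalars to $k$ and $\Ql$. By Nakayama's lemma, a lattice with irreducible reduction is determined up to isomorphism by its generic fibre.

We recover $m$ and $Q$ from the generic fibre of $\Phi$. We then show that $\Phi$ matches the lattices induced from regular characters, and compare their extensions.

\subsection{The generic fibre}

\begin{lem}\label{iw}
We have $m=m'$. After twisting by a character, $\Phi$ sends the Iwahori component to the Iwahori component.
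\end{lem}

\begin{proof}
The centre of a Bernstein component of $G'_{m'}$ is the ring of functions on a variety $\prod_jX_{n_j}$ of dimension at most $m'$. Comparing dimensions in both directions gives $m=m'$. Comparing groups of units shows that the image of the Iwahori component is defined by $m$ copies of an irreducible representation $\rho$ of $D'^\times$.

The units of $D'$ act on $\rho$ through an $\ell$-group. So an integral twist of $\rho$ has a reduction of length $\dim\rho$. The integral points $y$ for which $I(y)$ has irreducible reduction are Zariski dense in $X_m$. For one of them, $\Phi(I(y))$ is thus fully induced from unramified twists of $\rho$. As its reduction is irreducible, $\rho$ is a character, which we may choose of $\ell$-power order. It factors through the reduced norm, and twisting by the corresponding character of $G'_m$ preserves the principal block.
\end{proof}

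We make this twist. Then $\Phi$ induces an automorphism $\varphi$ of $X_m$ over $\Ql$ such that $y(\Phi\pi)=\varphi(y(\pi))$, and necessarily
\begin{equation}\label{delphi}
\delta\circ\varphi=c\,\delta^{\pm1}.
\end{equation}

\begin{lem}\label{Qeq}
If $m\geq3$, then $Q=Q'$.
\end{lem}

\begin{proof}
Let $\Delta\subset X_m$ be the set of parameters having two coordinates of ratio $Q$. By 1.5(b), $\varphi$ sends $\Delta$ onto the set $\Delta'$ defined by $Q'$. The map
\[
\nu:\mathbb G_{\rm m}\times X_{m-2}\to\Delta,\qquad(z,w)\mapsto(z,Qz,w)
\]
is finite and birational, so it is the normalization. Its invertible functions modulo scalars form a free abelian group with basis $z,\delta$. By \eqref{delphi}, the isomorphism of normalizations induced by $\varphi$ transforms $z$ into $c'z^{\pm1}\delta^j$.

Consider the variety of pairs $(x_1,x_2)$ with $x_1\neq x_2$ and $\nu(x_1)=\nu(x_2)$. The function $f=z(x_2)/z(x_1)$ on it is preserved by $\varphi$, up to inversion. This variety has two irreducible components of dimension $m-2$ on which $f=Q$ and $f=Q^{-1}$ respectively. They lie over the parameters containing some $(z,Qz,Q^2z)$. If $m\geq4$, there is one more component, of the same dimension, where the two linked pairs are disjoint, and $f$ is not constant on it. Therefore $\{Q,Q^{-1}\}=\{Q',Q'^{-1}\}$, and $Q=Q'$.
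\end{proof}

\subsection{Lattices induced from characters}
From now on $Q=Q'$ and $m\geq e$, and we use the notation of paragraph \ref{reg}.

By 1.6, $\varphi$ permutes $X_m(\Lambda)$. As $k$ is infinite, a regular function with integral values on $X_m(\Lambda)$ has integral coefficients. So $\varphi$ is defined over $\Lambda$. Its reduction $\bar\varphi$ gives the effect of $\Phi$ on the parameters of the irreducible $k$-representations, since each of them occurs in the reduction of some $I(y)$.

\begin{lem}\label{Ystable}
We have $\bar\varphi(Y)=Y$.
\end{lem}

\begin{proof}
If $e=1$, then $Y=X_m(k)$. Let $e>1$. It suffices to show that $Y$ is the set of parameters occurring in the reductions of the integral irreducible objects of $\BB_{\Ql}(m,D)$ outside the Iwahori component.

The only character of $\Gb_1$ in $\bb_1$ is the trivial one. The cuspidal support of such an object therefore contains a cuspidal representation of some $G_n$ with $n>1$. Its reduction has cuspidal factors, so the parameters obtained lie in $Y$ by 1.5(c). Conversely, every cuspidal irreducible $k$-representation of $G_e$ occurs in the reduction of a cuspidal one \cite[\S3.6]{MS1}, so every point of $Y$ is obtained.
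\end{proof}

\begin{prop}\label{chars}
Let $x$ be a regular unramified $\Lambda$-character of $M$, with parameter $y$. Suppose that the reduction of $\varphi(y)$ is a regular point of $Y$. Then $\Phi(\boldsymbol ix)\simeq\boldsymbol ix'$ for a regular unramified character $x'$ of $M'$.
\end{prop}

\begin{proof}
By 1.5(b), there are $2^{e-1}$ irreducible representations of parameter $y$, hence as many of parameter $\varphi(y)$. The coordinates of $\varphi(y)$ are distinct, and by regularity only $e$ of them can be involved in links. So these $e$ coordinates carry $e-1$ links, and $\varphi(y)$ has the form \eqref{shape}. The generic fibre of $\Phi(\boldsymbol ix)$ is then $\pi_0\times\chi_{e+1}\times\dots\times\chi_m$, where $\pi_0$ has parameter $y_0=(z,Qz,\dots,Q^{e-1}z)$ and irreducible reduction. It remains to prove that $\pi_0$ is a character. We may assume that $e\geq2$.

Suppose that the orientation of $\pi_0$ is not monotone. Then $e\geq3$, and the extreme coordinates $z$ and $Q^{e-1}z$ appear in both orders in its minimal Jacquet module. Over $k$, the coordinates of $y_0$ remain distinct, and $Q^{e-1}z=Q^{-1}z$. The representation $I(Q^{-1}z,z)$ has two composition factors, each with a Jacquet module of dimension one. Every irreducible subquotient of $I(y_0)$ over $k$ occurs in the product of one of these factors by the other characters. The two extreme coordinates then appear in a single order in its minimal Jacquet module. So the reduction of $\pi_0$ would be reducible.

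Hence $\pi_0$ is a character or a twist of the Steinberg representation. In the second case, $\eta_e\pi_0^{K^1}\neq0$. Now $\eta_eI(y_0)^{K^1}$ has dimension one, and over $k$ this line belongs to the cuspidal subquotient. That subquotient would thus occur in the reduction of $\pi_0$. This reduction has a non-zero Jacquet module, so it would again be reducible.
\end{proof}

\subsection{Cohomology in degree $2e$}
For an unramified $\Lambda$-character $u$ of $M$, put $H^*(M,u)=\Ext^*_M(1,u)$ and $\delta(u)=u(\varpi1_m)$. Let $\mathfrak a(u)$ be the ideal of $\Lambda$ generated by the $u(g)-1$. Let $u_0$ be the unramified character which takes the value $t$ at ${\rm diag}(\varpi,1,\dots,1)\in G_e$ and is trivial on the other factors of $M$. Thus $\delta(u_0)=t^e$ and $\mathfrak a(u_0)=(t-1)\Lambda$.

\begin{prop}\label{coh}
The module $H^1(M,u)$ is isomorphic to $\Lambda/\mathfrak a(u)$ if $u\neq1$, and is free and non-zero if $u=1$. There is a decomposition
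\[
H^{2e}(M,u)=H'\oplus H'',
\]
where $H'$ is killed by $\mathfrak a(u)$ and $H''$ is killed by $\delta(u)-t^e$. If $u=u_0$, then $H''$ contains a copy of $\Lambda/\ell^v$.
\end{prop}

\begin{proof}
Let $M^0=G_e^0\times(\mathscr O^\times)^{m-e}$ be the intersection of the kernels of the unramified characters of $M$. We first compute its cohomology.

Suppose that $e>1$. The group $G_e^0$ acts on its building with a chamber as fundamental domain. The stabilizers of the facets of positive dimension have pro-order prime to $\ell$, and so does $\mathscr O^\times$. For $j>0$, the module $H^j(M^0,\Lambda)$ is thus a sum of $e$ copies of $H^j(\Gb_e,\Lambda)$, one for each vertex of the chamber. They are permuted cyclically by $\Pi_1\in G_e$. If $e=1$, then $H^1(M^0,\Lambda)=0$, and $H^2(M^0,\Lambda)$ is a sum of $m$ copies of $H^2(\Gb_1,\Lambda)$, one for each factor.

In both cases, \eqref{fincoh} shows that $H^j(M^0,\Lambda)=0$ for $0<j<2e$. It also shows that $\varpi1_m$, which acts on cohomology through $(\sigma^*)^{-1}$, acts on $H^{2e}(M^0,\Lambda)$ by $t^{-e}$.

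The quotient $L=M/M^0$ is free abelian, and $M\to L$ has a section. So inflation is split injective, and the Hochschild--Serre spectral sequence gives
\[
H^1(M,u)=H^1(L,u),\qquad H^{2e}(M,u)=H^{2e}(L,u)\oplus\big(H^{2e}(M^0,\Lambda)\otimes u\big)^L.
\]
The cohomology of $L$ is computed by a Koszul complex. As $\Lambda$ is a valuation ring, this is the Koszul complex of a sequence $(f,0,\dots,0)$, where $f$ generates $\mathfrak a(u)$. This gives the assertions on $H^1$ and on the first summand $H'$.

The second summand $H''$ is fixed by $\varpi1_m$, which acts by $\delta(u)t^{-e}$. For $u=u_0$, consider the part of $H''$ coming from $G_e^0$. The other factors of $M$ act trivially there, so it consists of the invariants of $\Pi_1^e=\varpi1_e$ in $H^{2e}(\Gb_e,\Lambda)\otimes u_0$. This is all of $\Lambda/\ell^v$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
The conditions are sufficient by Theorem \ref{suff}. For the converse, Lemmas \ref{iw} and \ref{Qeq} give $m=m'$ and $Q=Q'$, and we may assume that $m\geq e$. If $t^e$ and $t'^{\,e}$ are both congruent to $1$ modulo $\ell^v$, we are done. Otherwise, exchanging $D$ and $D'$ if necessary, we may assume that $t^e\not\equiv1$. In particular $t-1\notin\ell^v\Lambda$.

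For any unramified character $x$ of $M$, the characters $x$ and $xu_0$ have the same label. By Lemma \ref{Ystable} and the irreducibility of $Y$, we can choose $x$ so that Proposition \ref{chars} applies to both. Write
\[
\Phi(\boldsymbol ix)=\boldsymbol ix',\qquad\Phi(\boldsymbol i(xu_0))=\boldsymbol i(x'u').
\]
By Lemma \ref{levi}, $\Ext^*(\boldsymbol ix,\boldsymbol i(xu_0))=H^*(M,u_0)$, and this is non-zero by Proposition \ref{coh}. By Lemma \ref{levi} again, after permuting the factors of $x'u'$ we obtain
\[
H^*(M,u_0)\simeq H^*(M',u').
\]
By \eqref{delphi}, we have $\delta(u')=\delta(u_0)^{\pm1}=t^{\pm e}$.

We now apply Proposition \ref{coh} to both sides. In degree $1$, it gives $\mathfrak a(u')=(t-1)\Lambda$. In degree $2e$, it shows that $H^{2e}(M',u')=H'\oplus H''$ has an element whose annihilator is exactly $\ell^v\Lambda$. The component of this element in $H'$ is killed by $t-1\notin\ell^v\Lambda$. Since the ideals of $\Lambda$ are totally ordered, its component in $H''$ has annihilator $\ell^v\Lambda$. But $H''$ is killed by $\delta(u')-t'^{\,e}$. Therefore $t'^{\,e}\equiv t^{\pm e}\pmod{\ell^v}$.\qed

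\begin{cor}\label{explicit}
Let $o$ be the order of $q$ modulo $\ell$, and let $d_\ell=\gcd(d,o\ell^j)$ for $j$ large. Suppose that $m\geq e$.
\begin{enumerate}
\item Let $D,D'$ be division algebras over $F$ with Hasse invariants $h/d$ and $h'/d$, both of degree $d$. Then $\BB_\Lambda(m,D)$ and $\BB_\Lambda(m,D')$ are equivalent if and only if $h'\equiv\pm h\pmod{d_\ell}$.
\item Let $F'/F$ be unramified of degree $d$. Then $\BB_\Lambda(m,D)$ and $\BB_\Lambda(m,F')$ are equivalent if and only if $d_\ell=1$.
\end{enumerate}
\end{cor}

\begin{proof}
The closure of $q^\ZZ$ in $\ZZ_\ell^\times$ is procyclic of order $o\ell^\infty$, so $\Gamma$ has index $d_\ell$ in it. Apply Theorem \ref{A} and \eqref{Gamma}, with $t=q^h$ and with $t'=q^{h'}$ or $t'=1$, recalling that $h$ is prime to $d$.
\end{proof}

\end{document}
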